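\documentclass{amsart}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\claim}[2]{\smallskip\noindent$\bullet$ \underline{Claim #1}: \emph{#2}\par}
\DeclareMathOperator{\Ad}{Ad}
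\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Hilbert half-Lie group without exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E65, 58B25, 46L10}
\keywords{Half-Lie group, regularity, exponential function, Trotter formula}

\begin{abstract}
A half-Lie group is a Banach manifold and a topological group whose left translations are smooth. Marquis and Neeb proved that semidirect products of Banach--Lie groups along continuous actions are regular half-Lie groups, and Bauer, Harms and Michor left open whether every half-Lie group is regular. We show that the answer is no. We construct a half-Lie group structure on a separable Hilbert space, whose left translations are affine isometries, such that: (a) a dense set of tangent vectors generates no local one-parameter subgroup; (b) some tangent vector generates a continuum of one-parameter subgroups; (c) the Trotter products of two smooth one-parameter subgroups diverge. On the positive side, we show that $L^1$-regularity of half-Lie groups passes to semidirect products, and that it implies the Trotter formula for arbitrary curves which are differentiable at the origin.
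\end{abstract}

\maketitle

\section{Introduction}

The passage from infinitesimal to global data in a Lie group $\Gamma$ rests on the initial value problem
\begin{equation}\label{eqn:IVP}
\eta'(t)=\eta(t).\xi(t),\qquad \eta(0)=1,
\end{equation}
where $\xi$ is a curve in $T_1\Gamma$ and the dot denotes the action of $\Gamma$ on $T\Gamma$ by left translations. In a Banach--Lie group, this problem has a unique solution for every integrable $\xi$, and the solution depends smoothly on $\xi$ (\cite[Theorem~C]{Gl15}). For more general model spaces, its well-posedness is an extra axiom, Milnor's \emph{regularity} (\cite{Mi84}). Han and Saluta \cite{HS26} recently showed that this axiom can fail for Lie groups modelled on complete, non-metrisable, locally convex spaces.

Instead of enlarging the model space, one may weaken the smoothness of the multiplication. A \emph{half-Lie group} is a smooth Banach manifold which is a topological group with smooth left translations. Such groups were studied by Enflo \cite{En69} in connection with Hilbert's fifth problem, and their name comes from \cite{KMR15}. Up to exchanging left and right, they include the groups of $C^k$ and of Sobolev diffeomorphisms of a compact manifold. The right-hand side of (\ref{eqn:IVP}) is now merely continuous in $\eta$. This does not suffice by itself, since Peano's theorem fails in every infinite-dimensional Banach space (\cite{Go75}).

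The results obtained so far suggest that the group structure makes up for this. Marquis and Neeb \cite{MN18} proved that $N\rtimes_\pi\Gamma$ is \emph{$R$-regular}, meaning that (\ref{eqn:IVP}) is well posed for regulated $\xi$, whenever $N$ and $\Gamma$ are Banach--Lie groups and $\pi$ is a continuous action. They also established the Trotter formula in these groups. Bauer, Harms and Michor \cite[\S4]{BHM25} proved that, in a half-Lie group with an invariant local addition, the subgroup of $C^k$-elements is regular for each $k\geq1$. For integrable $\xi$, see Pierron and Trouv\'e \cite{PT24}, and Pinaud \cite{Pi24}, who treats the groups of $C^k$-diffeomorphisms. Whether every half-Lie group is itself regular is left open in \cite[\S1]{BHM25}, where it is noted that all known examples are.

\medskip

Our main result answers this question in the negative, already for constant $\xi$ and under very strong geometric assumptions. Call a half-Lie group \emph{flat} if its underlying manifold is a real Hilbert space on which the left translations act by affine isometries. Such a group carries a complete, flat, left invariant strong Riemannian metric, as well as the invariant local addition $(x,v)\mapsto x+v$.

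\begin{thmintro}\label{thm:A}
There exists a separable flat half-Lie group $H$ with the following properties.
\begin{enumerate}
\item[(a)] For a dense set of vectors $v\in T_1H$, the problem $\eta'=\eta.v$, $\eta(0)=1$ has no solution on any interval $[0,\varepsilon]$, $\varepsilon>0$. In particular, $H$ has no exponential function and is not regular.
\item[(b)] Some $v\in T_1H$ is the derivative at $0$ of a continuum of distinct $C^1$ one-parameter subgroups.
\item[(c)] There are smooth one-parameter subgroups $\gamma_1,\gamma_2$ of $H$ such that, for every $t>0$, the sequence $\big(\gamma_1(\frac tn)\gamma_2(\frac tn)\big)^n$ has no convergent subsequence.
\end{enumerate}
\end{thmintro}

Thus the restriction $k\geq1$ in \cite{BHM25} cannot be removed. Moreover, the uniqueness of solutions of (\ref{eqn:IVP}), which is automatic in Lie groups and is stated for half-Lie groups in \cite[\S2.10]{MN18}, has to be made part of the definition of regularity. This does not affect the results of \cite{MN18} on semidirect products.

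The construction takes place in the hyperfinite $\mathrm{II}_1$ factor $M=\overline{\bigotimes}_{k\geq0}M_2(\CC)$. Its unitary group has a complete bi-invariant metric, for which the unitary groups of small corners of $M$ are small subgroups. We use this to build a weighted path group $G$ in which a rotation in a corner of trace $2^{-k}$ has length at most $2^{1-k^2}$ (see \S\ref{section:G}). A smooth curve $\xi$ can then perform $2^k$ such rotations for every $k$, one in each gap of generation $k$ of a Cantor set. A solution of (\ref{eqn:IVP}) would produce a unitary in $M$ which flips all tensor factors at once, and no such unitary exists (see \S\ref{section:nonexistence}).

Several ingredients are borrowed. The flat structure on groups of finite energy paths in a compact Lie group is classical (see e.g.\ \cite{Pe20}). The final obstruction is the standard central sequence argument for the outerness of product automorphisms. Smooth curves made of infinitely many pulses are also used in \cite{HS26}. There the pulses accumulate at a single time and the solution escapes, which cannot happen in a flat group. Finally, $H$ is obtained from $G$ by an $L^2$-version of the suspension by which Han and Saluta make their equation autonomous.

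\medskip

We next turn to what does remain true. The regularity theorem of \cite{MN18} extends in two directions: from regulated to integrable curves, and from Lie to half-Lie factors (see \S\ref{section:semidirect}).

\begin{thmintro}\label{thm:B}
Let $N$ and $\Gamma$ be $L^1$-regular half-Lie groups, and let $\pi\co\Gamma\to\Aut(N)$ define a continuous action by smooth automorphisms. Then $N\rtimes_\pi\Gamma$ is an $L^1$-regular half-Lie group. The same holds with $R$ in place of $L^1$.
\end{thmintro}

In particular, every finitely iterated semidirect product of Banach--Lie groups is $L^1$-regular. One cannot pass to limits: our non-regular group $G$ is the closure of an increasing union of $L^1$-regular flat subgroups (see \S\ref{section:subgroups}).

In \cite[\S4.2]{MN18}, the Trotter formula is proved for pairs of $C^1$-curves in a semidirect product which satisfy a compatibility condition $(\star)$. Neither this condition nor the semidirect product structure is needed (see \S\ref{section:Trotter}).

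\begin{thmintro}\label{thm:C}
Let $\Gamma$ be an $R$-regular half-Lie group. Let $\zeta_1,\dots,\zeta_m\co[0,1]\to\Gamma$ be maps with $\zeta_i(0)=1$ which are differentiable at $0$. Then
$$\lim_{n\to\infty}\big(\zeta_1(\tfrac tn)\cdots\zeta_m(\tfrac tn)\big)^n=\exp_\Gamma\big(t(\zeta_1'(0)+\dots+\zeta_m'(0))\big),$$
uniformly for $t$ in compact subsets of $[0,\infty[$.
\end{thmintro}

\section{Preliminaries}

\begin{notation}
We write $I=[0,1]$ and $\NN_0=\{0,1,2,\dots\}$. Manifolds are Hausdorff and modelled on Banach spaces. Spaces of continuous curves on compact intervals carry the compact-open topology.
\end{notation}

\subsection{Curves in Banach spaces}
Let $J$ be a compact interval and $E$ a Banach space. We denote by $L^1(J,E)$ the space of Bochner integrable functions, and by $R(J,E)$ the closure of the step functions in $L^\infty(J,E)$. Throughout, $\EE$ stands for either $L^1$ or $R$. In both cases, the step functions are dense in $\EE(J,E)$.

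\begin{lemma}\label{lemma:superposition}
Let $X$ be a metrisable space, $E,F$ be Banach spaces, and $B\co X\to\mathcal L(E,F)$ be strongly continuous. Then $(x,v)\mapsto B(x)v$ is continuous, and so is the map
$$C(J,X)\times\EE(J,E)\to\EE(J,F),\quad(\eta,\xi)\mapsto B(\eta(\cdot))\xi(\cdot).$$
\end{lemma}
\begin{proof}
By the Banach--Steinhaus Theorem, $B$ is bounded on compact sets. Applied to convergent sequences, this gives the first assertion. If $\eta_n\to\eta$ in $C(J,X)$, then all these curves lie in one compact set, so that the operators $B(\eta_n(t))$ and $B(\eta(t))$ are uniformly bounded. It thus suffices to check, for a step function $\xi$, that $B(\eta)\xi$ is regulated and that $B(\eta_n)\xi\to B(\eta)\xi$ uniformly. This follows from the continuity of $x\mapsto B(x)v$ for the finitely many values $v$ of $\xi$.
\end{proof}

\subsection{Half-Lie groups}
Let $\Gamma$ be a half-Lie group, with left translations $\lambda_g$. It is metrisable by the Birkhoff--Kakutani Theorem. We put $g.v:=T\lambda_g(v)$ for $v\in T\Gamma$. A chart $\varphi\co U\to E$ gives rise to the invertible operators
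$$B_\varphi(g)\co T_1\Gamma\to E,\quad v\mapsto d\varphi(g.v)\qquad(g\in U).$$
The following category argument is of a classical type.

\begin{lemma}\label{lemma:Baire}
The maps $g\mapsto B_\varphi(g)$ and $g\mapsto B_\varphi(g)\inv$ are strongly continuous on $U$.
\end{lemma}
\begin{proof}
Fix $v\in T_1\Gamma$ and a smooth curve $c$ with $c(0)=1$ and $c'(0)=v$. On a small open subset of $U$, the map $g\mapsto B_\varphi(g)v$ is the pointwise limit of the continuous maps $g\mapsto n(\varphi(gc(1/n))-\varphi(g))$. By Baire's theorem, it has a point of continuity. Since $(hg).v=T\lambda_h(g.v)$, the vector field $g\mapsto g.v$ is then continuous everywhere. This proves the first assertion.

The sets $\{g\in U \mid \norm{v}\leq m\norm{B_\varphi(g)v}\text{ for all }v\}$, $m\geq1$, are therefore closed in $U$, and they cover $U$. Hence $B_\varphi\inv$ is bounded near some point $g_0$. For $h\in\Gamma$ with $hg_0\in U$ and $g$ near $g_0$, we have
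$$B_\varphi(hg)=d(\varphi\circ\lambda_h\circ\varphi\inv)(\varphi(g))\,B_\varphi(g),$$
and the first factor has a locally bounded inverse. Thus $B_\varphi\inv$ is locally bounded on $U$. We conclude by the identity $B_\varphi(g)\inv-B_\varphi(g_1)\inv=B_\varphi(g)\inv(B_\varphi(g_1)-B_\varphi(g))B_\varphi(g_1)\inv$.
\end{proof}

\subsection{Regularity}
A continuous curve $\eta\co J\to\Gamma$ is \emph{absolutely continuous} if, locally and in charts, it is a primitive of a Bochner integrable function. We call such a curve a \emph{solution for $\xi\in L^1(J,T_1\Gamma)$} if $\eta'(t)=\eta(t).\xi(t)$ for almost all $t$. In a chart, this reads $(\varphi\circ\eta)'=B_\varphi(\eta)\xi$. Left translates of solutions are solutions, and solutions for continuous $\xi$ are $C^1$. A $C^1$ one-parameter subgroup $\gamma$ is a solution for the constant curve $\gamma'(0)$.

\begin{definition}
The half-Lie group $\Gamma$ is \emph{$\EE$-regular} if every $\xi\in\EE(I,T_1\Gamma)$ has exactly one solution $\Evol_\Gamma(\xi)$ starting at $1$, and $\Evol_\Gamma\co\EE(I,T_1\Gamma)\to C(I,\Gamma)$ is continuous. We then set $\exp_\Gamma(v):=\Evol_\Gamma(v)(1)$, where $v\in T_1\Gamma$ is viewed as a constant curve.
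\end{definition}

\begin{remark}
Clearly $L^1$-regularity implies $R$-regularity. By Lemmas~\ref{lemma:superposition} and~\ref{lemma:Baire}, in an $\EE$-regular group the derivative of $\Evol_\Gamma(\xi)$ in a chart is of class $\EE$ and depends continuously on $\xi$ in the norm of $\EE$. Hence $\Evol_\Gamma$ is also continuous for the finer topology on absolutely continuous curves used in \cite{MN18}. \emph{Regularity} in the sense of \cite{BHM25} only asks for existence and uniqueness of solutions for smooth $\xi$. That paper uses smooth right translations, and one passes between the two conventions by taking opposite groups.
\end{remark}

\subsection{The hyperfinite factor}\label{section:factor}
Let $M=\overline{\bigotimes}_{k\in\NN_0}M_2(\CC)$ be the hyperfinite $\mathrm{II}_1$ factor, with normalised trace $\tau$ (see \cite[Chapter~XIV]{Ta03}). Let $L^2(M)$ be the completion of $M$ for the norm $\norm{y}_2=\tau(y^*y)^{1/2}$, and let $K$ be the unitary group of $M$. We use the following standard facts.
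\begin{itemize}
\item The union of the finite tensor products is dense in $L^2(M)$.
\item $\norm{ayb}_2\leq\norm{a}\,\norm{y}_2\norm{b}$ for $a,b\in M$ and $y\in L^2(M)$.
\item $\norm{u-u'}_2$ is a complete bi-invariant metric on $K$, and the conjugation action of $K$ on $L^2(M)$ is isometric and continuous.
\end{itemize}
Let $e^k_{ij}$, $i,j\in\{0,1\}$, be the matrix units of the $k$-th tensor factor. We set $p_0:=1$ and
$$p_{k+1}:=p_ke^k_{00},\qquad J_k:=p_k(e^k_{10}-e^k_{01}),\qquad z_k:=e^k_{00}-e^k_{11}.$$
Then $p_k$ is a projection of trace $2^{-k}$. The groups $K_k:=K\cap(1+p_kMp_k)$ form a decreasing sequence of closed subgroups of $K$. Their elements commute with $p_k$, and
\begin{equation}\label{eqn:small}
\norm{u-u'}_2\leq2^{1-k/2}\qquad\text{for all }u,u'\in K_k.
\end{equation}
Since $J_k^*=-J_k$ and $J_k^2=-p_k$, we have
\begin{equation}\label{eqn:sk}
s_k:=\exp(\tfrac\pi2J_k)=1-p_k+J_k\in K_k\qquad\text{and}\qquad s_kp_{k+1}s_k\inv=p_k-p_{k+1}.
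\end{equation}
Finally, $\kk_k$ denotes the closure in $L^2(M)$ of $\{y\in p_kMp_k\mid y^*=-y\}$. It is a separable real Hilbert space, invariant under conjugation by $K_k$.

\section{Flat half-Lie groups}

\subsection{Definition and suspension}
For a real Hilbert space $E$, the orthogonal group $\OO(E)$ is a topological group in the strong operator topology, and it acts continuously on $E$.

\begin{lemma}\label{lemma:flat}
Let $A\co E\to\OO(E)$ be a strongly continuous map such that
\begin{equation}\label{eqn:cocycle}
A(x+A(x)y)=A(x)A(y)\qquad\text{for all }x,y\in E.
\end{equation}
Then $x*y:=x+A(x)y$ turns $E$ into a flat half-Lie group with identity element $0$, and
\begin{equation}\label{eqn:increment}
x\inv*y=A(x)\inv(y-x).
\end{equation}
A curve $\eta\co[a,b]\to E$ is a solution for $\xi$ if and only if it is continuous and $\eta(t)=\eta(a)+\int_a^tA(\eta(s))\xi(s)\,ds$ for all $t$.
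\end{lemma}
\begin{proof}
By (\ref{eqn:cocycle}), the product is associative and $A(0)=\id$. Thus $0$ is an identity, and $-A(x)\inv x$ is a right inverse of $x$, so that we obtain a group. The formulas show that its operations are continuous and that $\lambda_x$ is an affine isometry with linear part $A(x)$.
\end{proof}

Every closed linear subspace of $E$ which is invariant under all $A(x)$ is a subgroup, and is again flat.

\begin{example}\label{example:suspension}
Let $(E,A)$ be as in Lemma~\ref{lemma:flat}, with $E$ separable. On $\widehat E:=L^2(\RR,E)\oplus\RR$, define orthogonal operators by
$$\widehat A(f,a)(g,b):=\big(\omega\mapsto A(f(\omega))g(\omega+a),\ b\big).$$
The map $\widehat A$ is strongly continuous. Indeed, translations act continuously on $L^2(\RR,E)$, and if $f_n\to f$ in $L^2$, one may pass to subsequences converging almost everywhere and use dominated convergence. The associated product is
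\begin{equation}\label{eqn:suspension}
(f,a)*(g,b)=\big(\omega\mapsto f(\omega)*g(\omega+a),\ a+b\big),
\end{equation}
so that (\ref{eqn:cocycle}) for $A$ implies (\ref{eqn:cocycle}) for $\widehat A$. We call the resulting separable flat half-Lie group the \emph{suspension} of $(E,*)$.
\end{example}

\subsection{The weighted path group $G$}\label{section:G}
For $k\in\NN_0$, put $\Delta_k:=[k,k+1[$ and $\epsilon_k:=2^{-k^2}$. From now on, $E$ is the separable real Hilbert space of (classes of) measurable functions $x\co[0,\infty[\,\to L^2(M)$ such that $x(\Delta_k)\subseteq\kk_k$ for all $k$ and
$$\norm{x}^2:=\sum_{k\geq0}\epsilon_k^2\int_{\Delta_k}\norm{x(r)}_2^2\,dr<\infty.$$
Let $E_{<k}$ and $E_{\geq k}$ be the subspaces of functions supported in $[0,k]$ and in $[k,\infty[$, respectively. Let $D\subseteq E$ consist of the compactly supported $M$-valued functions which are piecewise continuous for the operator norm. Then $D$ meets each of $E$, $E_{<k}$ and $E_{\geq k}$ in a dense subspace.

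Let $\PP$ be the group, under pointwise multiplication, of all continuous paths $U\co[0,\infty[\,\to K$ such that $U(r)\in K_k$ whenever $r\geq k$. It carries the complete bi-invariant metric
$$d(U,U'):=\sup_{r\geq0}\norm{U(r)-U'(r)}_2.$$
The formula $(\Ad(U)y)(r):=U(r)y(r)U(r)\inv$ defines a homomorphism $\Ad\co\PP\to\OO(E)$, which is strongly continuous by dominated convergence. It preserves $E_{<k}$ and $E_{\geq k}$.

For $x\in D$, let $U_x$ be the solution of the linear equation
$$\tfrac{d}{dr}U_x(r)=-x(r)U_x(r),\qquad U_x(r)=1\text{ for large }r,$$
in the Banach algebra $M$. As $x(r)$ is a skew-adjoint element of $p_kMp_k$ for $r\geq k$, we have $U_x\in\PP$.

\begin{lemma}\label{lemma:U}
The map $x\mapsto U_x$ extends to a continuous map $E\to\PP$ with the following properties.
\begin{enumerate}
\item $U_{x+\Ad(U_x)y}=U_xU_y$ for all $x,y\in E$.
\item If $x\in E_{\geq k}$, then $U_x$ is constant on $[0,k]$, with value in $K_k$.
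\item For each $n$, the restriction of $x\mapsto U_x$ to $E_{<n}$ is Lipschitz.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x,y\in D$, we have $\frac{d}{dr}(U_y\inv U_x)=U_y\inv(y-x)U_x$. Integrating over $[r,n]$ yields
$$d(U_x,U_y)\leq\sup_{r\geq n}\norm{U_x(r)-U_y(r)}_2+\int_0^n\norm{x(r)-y(r)}_2\,dr\leq2^{1-n/2}+C_n\norm{x-y}$$
for every $n$, where we used (\ref{eqn:small}) and set $C_n:=\sum_{k<n}\epsilon_k\inv$. Hence $x\mapsto U_x$ is uniformly continuous on $D$, and it extends to $E$ because $\PP$ is complete. If $x,y\in D\cap E_{<n}$, the supremum vanishes, which gives (3). For $x,y\in D$, the function $x+\Ad(U_x)y$ belongs to $D$ and
$$\tfrac{d}{dr}(U_xU_y)=-(x+U_xyU_x\inv)U_xU_y.$$
This proves (1) on $D$, and (2) is clear on $D\cap E_{\geq k}$. Both assertions extend by continuity.
\end{proof}

By Lemma~\ref{lemma:U}(1), the map $A(x):=\Ad(U_x)$ satisfies the hypotheses of Lemma~\ref{lemma:flat}.

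\begin{definition}
We denote by $G:=(E,*)$ the resulting flat half-Lie group, and by $H$ its suspension.
\end{definition}

The spaces $E_{<k}$ and $E_{\geq k}$ are subgroups of $G$, and $x\mapsto U_x$ is a homomorphism $G\to\PP$. In particular,
$$\chi\co G\to K,\quad x\mapsto U_x(0)$$
is a continuous homomorphism with $\chi(E_{\geq k})\subseteq K_k$. Consider the following elements of $D\cap E_{\geq k}\cap E_{<k+1}$:
$$v_k:=1_{\Delta_k}\cdot\tfrac\pi2J_k,\qquad u_k:=1_{\Delta_k}\cdot ip_k.$$
Both have norm at most $2\epsilon_k$. The path $U_{tv_k}$ takes its values in $\exp(\RR J_k)$, so that $A(tv_k)v_k=v_k$. Likewise, $A(tu_k)u_k=u_k$. Hence $t\mapsto tv_k$ and $t\mapsto tu_k$ are one-parameter subgroups of $G$, and
\begin{equation}\label{eqn:chi}
\chi(tv_k)=\exp(t\tfrac\pi2J_k),\qquad\chi(tu_k)=\exp(itp_k).
\end{equation}

\subsection{Solutions in $G$}
For a curve $\eta$ in $G$ and an interval $J$ with endpoints $a\leq b$, we call $\eta(a)\inv*\eta(b)$ the \emph{increment} of $\eta$ over $J$. Increments over consecutive intervals multiply.

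\begin{lemma}\label{lemma:solutions}
The following assertions hold.
\begin{enumerate}
\item For $v\in D$ and $n\in\NN_0$, the map $x\mapsto A(x)v$ is Lipschitz on $E_{<n}$.
\item If $\xi$ takes values in $E_{\geq k}$ on $J$, then the increment over $J$ of any solution for $\xi$ lies in $E_{\geq k}$.
\item If $\xi=f\cdot v_k$ on $J$ with $f\in L^1(J,\RR)$, then this increment equals $(\int_Jf)v_k$.
\item Let $\xi^n\to\xi$ in $L^1(I,E)$, and let $\eta^n$ be a solution for $\xi^n$ with $\eta^n(0)=0$. If the curves $t\mapsto U_{\eta^n(t)}$ form a Cauchy sequence in $C(I,\PP)$, then $\eta^n$ converges uniformly to a solution for $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma~\ref{lemma:U}(3), since $\norm{U(r)v(r)U(r)\inv-U'(r)v(r)U'(r)\inv}_2\leq2\norm{v(r)}\,d(U,U')$ and $v$ is bounded in operator norm.

For (2) and (3), we may assume after a left translation that $\eta(a)=0$, so that $\eta(t)=\int_a^tA(\eta)\xi$. This gives (2), as $E_{\geq k}$ is invariant. In case (3), it shows that $\eta$ stays in $E_{<k+1}$. The curve $t\mapsto(\int_a^tf)v_k$ is another solution in $E_{<k+1}$, and the two coincide by (1) and Gronwall's inequality.

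(4) Let $\mathcal U\in C(I,\PP)$ be the limit. By Lemma~\ref{lemma:superposition}, the curves $\eta^n(t)=\int_0^t\Ad(U_{\eta^n})\xi^n$ converge uniformly to $\eta(t):=\int_0^t\Ad(\mathcal U)\xi$. By continuity, $U_{\eta(t)}=\mathcal U(t)$. Hence $\eta$ is a solution for $\xi$.
\end{proof}

\section{Non-regularity of $G$ and consequences}

We first show that both existence and uniqueness fail in $G$ for smooth curves, and then deduce Theorem~\ref{thm:A}.

\subsection{Two smooth curves}
Let $w$ range over the finite words in the letters $0$ and $1$, and let $|w|$ denote the length of $w$. Starting from $I_\varnothing:=[0,1[$, we cut each $I_w$ into four half-open intervals of equal length, which we call, from left to right,
$$I_{w0},\qquad O_w^+,\qquad I_{w1},\qquad O_w^-.$$
Thus $I_w$ has length $4^{-|w|}$. The intervals $O_w^\pm$ are pairwise disjoint, and $O^\pm_{w'}$ meets $I_w$ only if $w'$ begins with $w$. Fix $\beta\in C_c^\infty(]0,1[)$ with $\int\beta=1$. Let $f_w^\pm$ be the affinely rescaled copy of $\beta$ which is supported in $O_w^\pm$ and has integral $1$. We define $\xi_1,\xi_2\co\RR\to E$ by
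$$\xi_1:=\sum_wf_w^+\,v_{|w|},\qquad\xi_2:=\sum_w(f_w^+-f_w^-)\,v_{|w|}.$$
In either series, the $m$-th derivative of the sum of the terms with $|w|=k$ is bounded by
\begin{equation}\label{eqn:bound}
2\norm{\beta^{(m)}}_\infty\,4^{(k+1)(m+1)}\,2^{-k^2},
\end{equation}
which is summable in $k$. Hence $\xi_1$ and $\xi_2$ are smooth. They vanish outside $I$, and on $I_w$ they take values in $E_{\geq|w|}$.

\subsection{Failure of existence}\label{section:nonexistence}
The obstruction is contained in the following lemma. We state it for approximate relations, as this will be needed for the Trotter formula.

\begin{lemma}\label{lemma:key}
Let $w_0$ be a word. Suppose that for each word $w$ beginning with $w_0$, we are given a sequence $(W^n_w)_n$ in $K_{|w|}$, such that
\begin{equation}\label{eqn:recursion}
\lim_{n\to\infty}\norm{W^n_w-W^n_{w0}\,s_{|w|}\,W^n_{w1}}_2=0\qquad\text{for each such }w.
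\end{equation}
Then $(W^n_{w_0})_n$ has no convergent subsequence in $K$.
\end{lemma}
\begin{proof}
Put $V^n_w:=p_{|w|}W^n_w\in p_{|w|}Mp_{|w|}$.

\claim{1}{If $|w|=k$, then $\norm{V^n_w-(e^k_{10}V^n_{w1}-V^n_{w0}e^k_{01})}_2\to0$.}

Let $X,Y\in K_{k+1}$. As $p_{k+1}e^k_{10}=0=e^k_{01}p_{k+1}$, we have $Xe^k_{10}=e^k_{10}$ and $e^k_{01}Y=e^k_{01}$. Moreover, $p_ks_k=J_k=e^k_{10}p_{k+1}-p_{k+1}e^k_{01}$. Hence
$$p_kXs_kY=XJ_kY=e^k_{10}(p_{k+1}Y)-(p_{k+1}X)e^k_{01},$$
and the claim follows from (\ref{eqn:recursion}).

\claim{2}{For all $j\geq|w|$, we have $\norm{z_jV^n_w+V^n_wz_j}_2\to0$.}

We argue by induction on $j-|w|$, and write $k=|w|$. Left and right multiplication by $z_k$ fix $p_{k+1}Mp_{k+1}$ pointwise, whereas $z_ke^k_{10}=-e^k_{10}$ and $e^k_{01}z_k=-e^k_{01}$. Thus $z_k$ anticommutes with both $e^k_{10}V^n_{w1}$ and $V^n_{w0}e^k_{01}$, and Claim~1 gives the case $j=k$. If $j>k$, then $z_j$ commutes with $e^k_{10}$ and $e^k_{01}$, and we conclude by Claim~1 and the induction hypothesis for $w0$ and $w1$.

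\smallskip
Assume now that a subsequence of $(W^n_{w_0})_n$ converges to $W\in K$, and put $V:=p_{|w_0|}W\neq0$. By Claim~2, $z_jVz_j=-V$ for all $j\geq|w_0|$. Choose $V'$ in a finite tensor product with $\norm{V-V'}_2<\norm{V}_2$. For large $j$, the element $V'$ commutes with $z_j$, and hence
$$2\norm{V}_2=\norm{V-z_jVz_j}_2\leq2\norm{V-V'}_2<2\norm{V}_2,$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm:nonexistence}
For every word $w_0$, there is no solution for $\xi_1$ in $G$ on the closure of $I_{w_0}$. In particular, there is none on any interval $[0,\varepsilon]$, $\varepsilon>0$.
\end{theorem}
\begin{proof}
Suppose that $\eta$ is such a solution. For $w$ beginning with $w_0$, let $g_w$ be the increment of $\eta$ over $I_w$. By Lemma~\ref{lemma:solutions}(2), $g_w\in E_{\geq|w|}$. By Lemma~\ref{lemma:solutions}(3), the increments over $O_w^+$ and $O_w^-$ are $v_{|w|}$ and $0$, respectively. Thus $g_w=g_{w0}*v_{|w|}*g_{w1}$. The elements $W_w:=\chi(g_w)\in K_{|w|}$ therefore satisfy
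$$W_w=W_{w0}\,s_{|w|}\,W_{w1}.$$
This contradicts Lemma~\ref{lemma:key}, applied to constant sequences. For the last assertion, take $w_0=0\cdots0$.
\end{proof}

\subsection{Failure of uniqueness}
Along $\xi_2$, each rotation is later undone. This allows a phase which is introduced in a very small corner of $M$ to be copied to all of $M$.

\begin{theorem}\label{thm:nonuniqueness}
For every $\theta\in\RR$, there is a solution $\eta_\theta\co I\to G$ for $\xi_2$ with $\eta_\theta(0)=0$ and $\chi(\eta_\theta(1))=e^{i\theta}1$.
\end{theorem}
\begin{proof}
For $n\geq1$, define $\xi^n\co I\to E$ to be the constant $4^n\theta u_n$ on each $I_w$ with $|w|=n$, and to be $\xi_2$ elsewhere. Since $4^n\norm{u_n}\to0$, the bound (\ref{eqn:bound}) shows that $\xi^n\to\xi_2$ uniformly. The interval $[0,1[$ is the disjoint union of the $I_w$ with $|w|=n$ and of the $O^\pm_w$ with $|w|<n$. On each of these finitely many intervals, $\xi^n$ is a scalar function times $u_n$ or $v_{|w|}$. Concatenating left translates of the corresponding reparametrised one-parameter subgroups, we obtain a solution $\eta^n$ for $\xi^n$ with $\eta^n(0)=0$. For $|w|\leq n$, let $g^n_w\in E_{\geq|w|}$ be its increment over $I_w$.

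\claim{1}{$\chi(g^n_w)=\exp(i\theta p_{|w|})$ for all $|w|\leq n$.}

If $|w|=n$, then $g_w^n=\theta u_n$, and we use (\ref{eqn:chi}). If $|w|=k<n$, then $g^n_w=g^n_{w0}*v_k*g^n_{w1}*(-v_k)$. By descending induction and (\ref{eqn:sk}),
$$\chi(g^n_w)=\exp(i\theta p_{k+1})\,s_k\exp(i\theta p_{k+1})s_k\inv=\exp(i\theta p_{k+1})\exp(i\theta(p_k-p_{k+1}))=\exp(i\theta p_k).$$

\claim{2}{$d(U_{\eta^n(t)},U_{\eta^{n'}(t)})\leq2^{1-m/2}$ for all $n,n'\geq m$ and $t\in I$.}

By (\ref{eqn:small}), it suffices to show that, for each $r\geq0$, the coset $U_{\eta^n(t)}(r)K_m$ is independent of $n\geq m$. This is clear for $r\geq m$, so let $r\leq m$. Cut $[0,t]$ along the partition of $[0,1[$ into the $I_w$ with $|w|=m$ and the $O_w^\pm$ with $|w|<m$. This writes $\eta^n(t)$ as an ordered product, whose pattern does not depend on $n$, of factors of three kinds:
\begin{itemize}
\item real multiples of the $v_k$ with $k<m$, which do not depend on $n$;
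\item increments $g^n_w$ with $|w|=m$;
\item possibly a last factor in $E_{\geq m}$, if $t$ lies in some $I_w$ with $|w|=m$.
\end{itemize}
Now apply the homomorphism $x\mapsto U_x(r)$. By Lemma~\ref{lemma:U}(2) and Claim~1, it sends each factor of the second kind to $\exp(i\theta p_m)$, and the last factor into $K_m$. This proves the claim.

\smallskip
By Claim~2 and Lemma~\ref{lemma:solutions}(4), the curves $\eta^n$ converge uniformly to a solution $\eta_\theta$ for $\xi_2$. Claim~1 for the empty word gives $\chi(\eta^n(1))=e^{i\theta}1$ for all $n$, and this passes to the limit.
\end{proof}

\subsection{One-parameter subgroups of $H$}
Recall that $H=L^2(\RR,E)\oplus\RR$, with the product (\ref{eqn:suspension}). We identify $T_1H$ with this Hilbert space.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) Consider the vectors $v=(f,a)$ such that $a\neq0$ and $f=a\xi_1$ on $I_w$ for some word $w$. They are dense, since $\xi_1$ is bounded and the $I_w$ can be arbitrarily short. Suppose that such a $v$ has a solution on $[0,\varepsilon]$ starting at the identity. It is then of the form $t\mapsto(F(t),at)$, where
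$$F(t)=\int_0^t\Phi(s)\,ds,\qquad\Phi(s)(\omega)=A\big(F(s)(\omega)\big)f(\omega+as).$$
The curve $\Phi\co[0,\varepsilon]\to L^2(\RR,E)$ is continuous, so it is represented by some $\phi\in L^2([0,\varepsilon]\times\RR,E)$. For almost all $\omega$, we may define an absolutely continuous curve by $x_\omega(t):=\int_0^t\phi(s,\omega)\,ds$. For each $t$, we have $F(t)(\omega)=x_\omega(t)$ for almost all $\omega$. By Fubini's Theorem, it follows that for almost all $\omega$,
\begin{equation}\label{eqn:fibre}
x_\omega'(t)=A(x_\omega(t))f(\omega+at)\qquad\text{for almost all }t\in[0,\varepsilon].
\end{equation}
Choose a word $w_0$ beginning with $w$ such that $4^{-|w_0|}<|a|\varepsilon$. The set of $\omega$ with $\overline{I_{w_0}}\subseteq\omega+a[0,\varepsilon]$ has positive measure, so it contains an $\omega$ satisfying (\ref{eqn:fibre}). Then $s\mapsto x_\omega((s-\omega)/a)$ is a solution for $\xi_1$ on $\overline{I_{w_0}}$, contradicting Theorem~\ref{thm:nonexistence}.

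\smallskip
(b) Extend the curve $\eta_\theta$ of Theorem~\ref{thm:nonuniqueness} to $\RR$ by making it constant on both sides of $I$. It is a $C^1$-curve with compactly supported derivative $\eta_\theta'=A(\eta_\theta)\xi_2$. Using (\ref{eqn:increment}), set
$$F_\theta(t)(\omega):=\eta_\theta(\omega)\inv*\eta_\theta(\omega+t)=A(\eta_\theta(\omega))\inv\int_0^t\eta_\theta'(\omega+s)\,ds.$$
The second expression shows that $F_\theta\co\RR\to L^2(\RR,E)$ is $C^1$, with $F_\theta'(0)=\xi_2$. The first one and (\ref{eqn:suspension}) show that $t\mapsto(F_\theta(t),t)$ is a one-parameter subgroup of $H$. Its derivative at $0$ is $(\xi_2,1)$, whatever the value of $\theta$. For $\omega\in\,]-1,0[$, we have $\chi(F_\theta(2)(\omega))=\chi(\eta_\theta(1))=e^{i\theta}1$. Hence these subgroups are pairwise distinct for $\theta\in[0,2\pi[$.

\smallskip
(c) Each value of $\xi_1$ is a real multiple of some $v_k$. Hence the straight lines $\gamma_1(t):=(t\xi_1,0)$ and $\gamma_2(t):=(0,t)$ are one-parameter subgroups of $H$. Fix $t>0$. By (\ref{eqn:suspension}), we have $(\gamma_1(\frac tn)\gamma_2(\frac tn))^n=(P_n,t)$, where
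$$P_n(\omega)=\tfrac tn\xi_1(\omega)*\tfrac tn\xi_1(\omega+\tfrac tn)*\dots*\tfrac tn\xi_1\big(\omega+\tfrac{(n-1)t}n\big).$$
Suppose that a subsequence of $(P_n)$ converges in $L^2(\RR,E)$. Along a further subsequence, $P_n(\omega)$ converges for almost all $\omega$. Choose $w_0=0\cdots0$ with $4^{-|w_0|}<t$, and then such an $\omega$ with $\omega+t\in O^-_{w_0}$. Note that $\omega<0$.

For each word $w$, let $g^n_w\in E_{\geq|w|}$ be the product, in increasing order of $s$, of the elements $\frac tn\xi_1(s)$ with $s\in I_w\cap(\omega+\frac tn\mathbb Z)$. Since $\xi_1$ vanishes on $]-\infty,0[$ and on $O^-_{w_0}$, we have $P_n(\omega)=g^n_{w_0}$. Moreover,
$$g^n_w=g^n_{w0}*(\sigma^n_wv_{|w|})*g^n_{w1},$$
where $\sigma^n_w$ is a Riemann sum of mesh $t/n$ for $\int f^+_w=1$. Thus $\chi(\sigma^n_wv_{|w|})\to s_{|w|}$ by (\ref{eqn:chi}), and the elements $W^n_w:=\chi(g^n_w)\in K_{|w|}$ satisfy (\ref{eqn:recursion}). But $W^n_{w_0}=\chi(P_n(\omega))$ has a convergent subsequence, contradicting Lemma~\ref{lemma:key}.
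\end{proof}

\section{$L^1$-regular half-Lie groups}

\subsection{Semidirect products}\label{section:semidirect}
We use the formula of \cite[\S4.1]{MN18} for the evolution map. The continuity of the derived action is obtained there from the exponential chart of $N$, which is not available here, and Lemma~\ref{lemma:Baire} takes its place.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume that $N$ and $\Gamma$ are $\EE$-regular. The topological group $S:=N\rtimes_\pi\Gamma$ is a half-Lie group for the product manifold structure, because $\lambda_{(n,g)}=(\lambda_n\circ\pi(g))\times\lambda_g$ is smooth. With $\dot\pi(g):=T_1(\pi(g))$, we have
$$(n,g).(v,x)=(n.\dot\pi(g)v,\ g.x)\qquad\text{for }v\in T_1N,\ x\in T_1\Gamma.$$
Taking $n=1$ and applying Lemma~\ref{lemma:Baire} to $S$, we see that $\dot\pi$ is strongly continuous.

Let $(\xi_N,\xi_\Gamma)\in\EE(I,T_1N\times T_1\Gamma)$. A curve $(\eta_N,\eta_\Gamma)$ is a solution for $(\xi_N,\xi_\Gamma)$ if and only if $\eta_\Gamma$ is a solution for $\xi_\Gamma$ and $\eta_N$ is a solution for $\dot\pi(\eta_\Gamma)\xi_N$. The latter curve is of class $\EE$ by Lemma~\ref{lemma:superposition}. Hence there is exactly one solution starting at the identity, namely
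$$\Evol_S(\xi_N,\xi_\Gamma)=\Big(\Evol_N\big(\dot\pi(\Evol_\Gamma(\xi_\Gamma))\,\xi_N\big),\ \Evol_\Gamma(\xi_\Gamma)\Big).$$
By Lemma~\ref{lemma:superposition} again, it depends continuously on $(\xi_N,\xi_\Gamma)$.
\end{proof}

\begin{example}
Banach--Lie groups are $L^1$-regular by \cite[Theorem~C]{Gl15}, so that Theorem~\ref{thm:B} applies to all the semidirect products studied in \cite{MN18}. For a closed manifold $X$ and $r\geq1$, the opposite group of $\Diff^r(X)$ is $L^1$-regular by \cite{Pi24}. It acts continuously by composition on $C^k(X,L)$, for any Banach--Lie group $L$ and $0\leq k\leq r$. Hence $C^k(X,L)\rtimes\Diff^r(X)^{\mathrm{op}}$ is $L^1$-regular as well.
\end{example}

\subsection{Trotter formulas}\label{section:Trotter}
As in \cite[\S12]{Gl15} and \cite[\S4.2]{MN18}, we realise a Trotter product as the endpoint of a concatenated curve. The new point is to concatenate chords in a chart rather than arcs of the given curve. Only differentiability at $0$ is then needed, and this property, unlike being $C^1$, is stable under products.

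\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a chart $\varphi\co U\to T_1\Gamma$ with convex image, such that $\varphi(1)=0$ and $B_\varphi(1)=\id$. Let $\zeta\co I\to\Gamma$ be differentiable at $0$, with $\zeta(0)=1$ and $\zeta'(0)=x$. This means that $\varphi(\zeta(h))=hx_h$ for small $h>0$, where $x_h\to x$ as $h\to0$. The smooth curve
$$c_h\co I\to\Gamma,\quad s\mapsto\varphi\inv(shx_h)$$
joins $1$ to $\zeta(h)$. It is a solution for $hy_h$, where $y_h(s):=B_\varphi(c_h(s))\inv x_h$. By Lemmas~\ref{lemma:superposition} and~\ref{lemma:Baire}, $y_h$ is continuous and
\begin{equation}\label{eqn:yh}
y_h(s)\to x\quad\text{as }h\to0,\text{ uniformly in }s\in I.
\end{equation}

\claim{1}{If $\zeta_0$ is differentiable at $0$ with $\zeta_0(0)=1$, then so is $\zeta_0\zeta$, with derivative $\zeta_0'(0)+x$.}

For small $h$, the curve $s\mapsto\zeta_0(h)c_h(s)$ lies in $U$ and is a solution for $hy_h$. It tends uniformly to $1$ as $h\to0$. Hence, by (\ref{eqn:yh}),
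$$\varphi(\zeta_0(h)\zeta(h))-\varphi(\zeta_0(h))=h\int_0^1B_\varphi(\zeta_0(h)c_h(s))\,y_h(s)\,ds=hx+o(h).$$

\claim{2}{If $t_n\to t$ in $[0,\infty[$, then $\zeta(t_n/n)^n\to\exp_\Gamma(tx)$.}

We may assume that $t_n>0$. Put $h:=t_n/n$, and define for large $n$
$$\eta_n(s):=\zeta(h)^j\,c_h(ns-j)\qquad\text{for }s\in[\tfrac jn,\tfrac{j+1}n],\ 0\leq j<n.$$
This curve joins $1$ to $\zeta(h)^n$. It is a solution for the regulated function $\xi_n$ given on the $j$-th interval by $\xi_n(s)=t_ny_h(ns-j)$. By (\ref{eqn:yh}), $\xi_n\to tx$ uniformly. As $\Gamma$ is $R$-regular, $\eta_n(1)=\Evol_\Gamma(\xi_n)(1)\to\exp_\Gamma(tx)$.

\smallskip
Since $t\mapsto\exp_\Gamma(tx)$ is continuous, Claim~2 is equivalent to uniform convergence on compact sets. By Claim~1, it applies to $\zeta=\zeta_1\cdots\zeta_m$ with $x=\zeta_1'(0)+\dots+\zeta_m'(0)$.
\end{proof}

\subsection{Regular subgroups of $G$}\label{section:subgroups}
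We finish by showing that $G$ is approximated by regular groups.

\begin{prop}
The flat half-Lie groups $E_{<n}$, whose union is dense in $G$, are all $L^1$-regular.
\end{prop}
\begin{proof}
Let $C$ be a Lipschitz constant for $x\mapsto U_x$ on $E_{<n}$. Let $\eta,\tilde\eta$ be solutions in $E_{<n}$ for $\xi,\tilde\xi\in L^1(I,E_{<n})$, both starting at $0$. The function $\rho(t):=d(U_{\eta(t)},U_{\tilde\eta(t)})$ is absolutely continuous. By (\ref{eqn:increment}), for almost all $t$ the increments of $\eta$ and $\tilde\eta$ over $[t,t+s]$ are $s\xi(t)+o(s)$ and $s\tilde\xi(t)+o(s)$. Since $d$ is bi-invariant, it follows that
$$\rho(t+s)\leq\rho(t)+Cs\norm{\xi(t)-\tilde\xi(t)}+o(s).$$
Therefore
\begin{equation}\label{eqn:stability}
\sup_{t\in I}d(U_{\eta(t)},U_{\tilde\eta(t)})\leq C\norm{\xi-\tilde\xi}_{L^1}.
\end{equation}
As $\eta(t)=\int_0^t\Ad(U_\eta)\xi$, this gives uniqueness and, by Lemma~\ref{lemma:superposition}, continuous dependence on $\xi$. By Lemma~\ref{lemma:solutions}(1) and the Picard--Lindel\"of Theorem, solutions exist for all step functions with values in $D\cap E_{<n}$. These are dense in $L^1(I,E_{<n})$, so that existence in general follows from (\ref{eqn:stability}) and Lemma~\ref{lemma:solutions}(4).
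\end{proof}

\end{document}
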